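\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\sgn}{sgn}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}

\title[Weak separation and $c_0(I)$-valued operators]{Weak separation and extension of $\mathbf{c_0(I)}$-valued operators over compact lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46B26, 46E15, 54F05}
\keywords{Extensions of bounded operators; compact lines; weakly separated sets}


\begin{document}

\begin{abstract}
Let $\phi:K\to L$ be a continuous increasing surjection of compact lines, through which $C(L)$ is regarded as a subspace of $C(K)$. Ronchim and Tausk proved that if an operator $T:C(L)\to c_0(I)$ extends boundedly to $C(K)$, then it has an extension of norm at most $2\Vert T\Vert$. We give a short proof in which the extension is defined by a formula, with no reduction to the countable case. The proof also characterizes the extendible operators by a topological condition, and its method answers a question of the same authors on countably separating families.
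\end{abstract}

\maketitle

\section{Introduction}

A bounded operator defined on a closed subspace of a Banach space raises two questions: whether it extends to the whole space, and how small the norm of an extension can be. For operators into $\ell_\infty(I)$, the Hahn--Banach Theorem applied to each coordinate gives an extension of the same norm. For operators into $c_0$, Sobczyk's Theorem \cite{Sobczyk,Veech} gives an extension of at most twice the norm, provided that the larger space is separable. Without separability an extension may fail to exist, and it is not clear that its mere existence should imply any bound.

This paper concerns the second question for operators into $c_0(I)$, the space of real families $(x_i)_{i\in I}$ such that, for each $\varepsilon>0$, only finitely many indices satisfy $\vert x_i\vert>\varepsilon$. The domains are spaces of real-valued continuous functions on {\em compact lines}, that is, on linearly ordered sets whose order topology is compact. A continuous increasing surjection $\phi:K\to L$ of compact lines induces the isometric embedding $\phi^*:C(L)\to C(K)$, $\phi^*(f)=f\circ\phi$. An {\em extension\/} of a bounded operator $T:C(L)\to c_0(I)$ will always mean a bounded operator $S:C(K)\to c_0(I)$ such that $S\circ\phi^*=T$.

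For countable $I$, Correa and Tausk \cite[Proposition~2.5]{CT} showed that {\em if $T$ has an extension, then it has one of norm at most $2\Vert T\Vert$}. Ronchim and Tausk \cite[Theorem~2.26]{RT} proved the same for every set $I$, and theirs is the only proof known to us. They represent measures by functions of bounded variation and restate extendibility as the existence of a decomposition called of type $c_0\ell_1$. Asymptotic estimates for finite sums and a diagonal argument then give a decomposition with the right bound over any countable subset of $L$. To reach uncountable subsets, they prove a countable support property by considering the right character of a point, partition the subset into countable pieces that do not interact, and glue the decompositions obtained on the pieces.

Our purpose is to prove this theorem without that reduction. We attach to $T$ a subset $B$ of $L$ and show, by counting large coordinates of elements of $c_0(I)$, that $B$ is weakly separated whenever $T$ has an extension. Neighborhoods witnessing weak separation then determine an extension by the explicit formula \eqref{eq:formula}. Its norm is controlled by an inequality about a single measure (Lemma~\ref{thm:inequality}), which comes from the disjointness of certain subsets of a real interval. This inequality takes the place of the asymptotic estimate \cite[Proposition~2.14]{RT}. As it has no error term and allows infinite sums, no diagonal argument or gluing is required. Beyond basic measure theory, we use only Urysohn's Lemma and the theorems of Riesz and Stone--Weierstrass.

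Several ingredients come from earlier work. The test functions $f_s$ below, and the plan of correcting a norm-preserving $\ell_\infty(I)$-valued extension, appear in the proof of \cite[Proposition~2.5]{CT}; that plan is also the one of Veech's proof of Sobczyk's Theorem \cite{Veech}. Corrections supported on the endpoints of the fibers of $\phi$ are used in \cite[Theorem~2.7]{RT}, and the density statement that we prove along the way is a special case of \cite[Lemma~2.2]{CT}. Weakly separated sets were introduced by Tkachenko (see \cite{JSS}), and we claim no novelty for the elementary Lemma~\ref{thm:isolated}. Sorting the elements of $c_0(I)$ by their number of large coordinates is a standard device in the study of Eberlein compacta. The idea behind Lemma~\ref{thm:inequality} is the classical monotone matching of two measures on a line.

Section~\ref{sec:main} contains the entire proof. In Section~\ref{sec:question}, which is not needed for it, the same counting argument gives the converse of \cite[Corollary~4.10]{RT}, which was left open in that paper.

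\section{Operator extension and weakly separated sets}\label{sec:main}

For a compact Hausdorff space $X$, we identify $C(X)^*$ with the space $M(X)$ of regular signed Borel measures on $X$ and write $\lambda(f)=\int_Xf\,\dd\lambda$. The Jordan decomposition of $\lambda$ is $\lambda=\lambda^+-\lambda^-$, and $\delta_x$ is the unit mass at $x$. For a real number $r$ we put $r^+=\max\{r,0\}$. The adjoint of $\phi^*$ is denoted by $\phi_*$; thus $\phi_*(\nu)$ is the regular measure $E\mapsto\nu\big(\phi^{-1}[E]\big)$.

The proof rests on two lemmas, one topological and one about measures.

\begin{defin}
A subset $B$ of a topological space is {\em weakly separated\/} if each $t\in B$ can be given a neighborhood $V_t$ in such a way that $s\notin V_t$ or $t\notin V_s$ whenever $s,t\in B$ are distinct.
\end{defin}

\begin{lem}\label{thm:isolated}
Let $B$ and $A_1,A_2,\ldots$ be subsets of a Hausdorff space. If every point of $B$ is an isolated point of some $A_n$, then $B$ is weakly separated.
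\end{lem}
\begin{proof}
For $t\in B$, choose $n(t)$ and an open set $V_t$ with $V_t\cap A_{n(t)}=\{t\}$. Remove from $V_t$ those of the finitely many closed sets $\overline{A_n}$, $n\le n(t)$, that do not contain $t$. Let $s,t\in B$ be distinct, say with $n(s)\le n(t)$. If $t\in V_s$, then $V_s\setminus\{s\}$ is a neighborhood of $t$ that misses $A_{n(s)}$. So $\overline{A_{n(s)}}$ was removed from $V_t$, and $s\notin V_t$.
\end{proof}

The next lemma is the source of the constant $2$.

\begin{lem}\label{thm:inequality}
Let $X$ be a compact Hausdorff space and $B$ a linearly ordered set. For $t\in B$, let $g_t,e_t,h_t\in C(X)$ satisfy $0\le g_t\le e_t\le h_t\le1$, and assume that
\begin{equation}\label{eq:between}
h_s\le e_t\quad\text{or}\quad e_s\le g_t,\qquad\text{whenever $s<t$.}
\end{equation}
Then, for every $\lambda\in M(X)$:
\[\sum_{t\in B}\big(\vert\lambda(e_t)\vert-\vert\lambda(g_t)\vert-\vert\lambda(h_t)\vert\big)^+\le\tfrac12\Vert\lambda\Vert.\]
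\end{lem}
\begin{proof}
For $f\in C(X)$, let $p(f)$ be the minimum and $q(f)$ the maximum of the two numbers $\lambda^+(f)$ and $\lambda^-(f)$. Both $p$ and $q$ are increasing in $f$, and the real interval $J(f)=\left[p(f),q(f)\right[$ has length $\vert\lambda(f)\vert$. The term of index $t$ in the sum is therefore at most the Lebesgue measure of
\[E_t=J(e_t)\setminus\big(J(g_t)\cup J(h_t)\big).\]
A point $x\in E_t$ satisfies $p(g_t)\le p(e_t)\le x<q(e_t)\le q(h_t)$. As it lies in neither $J(g_t)$ nor $J(h_t)$, it also satisfies $q(g_t)\le x<p(h_t)$. In particular, $0\le x<p(1)\le\frac12\Vert\lambda\Vert$. Moreover, if $s<t$, $x\in E_s$ and $y\in E_t$, then \eqref{eq:between} gives
\[x<p(h_s)\le p(e_t)\le y\qquad\text{or}\qquad x<q(e_s)\le q(g_t)\le y.\]
Thus the sets $E_t$ are pairwise disjoint subsets of $\big[0,\frac12\Vert\lambda\Vert\big]$.
\end{proof}

Now fix a continuous increasing surjection $\phi:K\to L$ of compact lines, a set $I$ and a bounded operator $T:C(L)\to c_0(I)$. Let $\mu_i\in M(L)$ be the $i$-th coordinate functional of $T$, so that $\Vert T\Vert=\sup_{i\in I}\Vert\mu_i\Vert$. For $t\in L$, write $\phi^{-1}(t)=[\alpha_t,\beta_t]$ and
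\[m_i(t)=\min\Big\{\big\vert\mu_i\big(\left[\min L,t\right[\big)\big\vert,\ \big\vert\mu_i\big([\min L,t]\big)\big\vert\Big\}.\]
Finally, set:
\[Q=\{t\in L:\alpha_t<\beta_t\},\qquad B=\big\{t\in Q:\big(m_i(t)\big)_{i\in I}\notin c_0(I)\big\}.\]
The theorem of Ronchim and Tausk is the implication from (a) to (c) in the following statement.

\begin{teo}\label{thm:main}
With this notation, the following are equivalent:
\begin{itemize}
\item[(a)] $T$ has an extension $S:C(K)\to c_0(I)$;
\item[(b)] $B$ is a weakly separated subset of $L$;
\item[(c)] $T$ has an extension $S':C(K)\to c_0(I)$ with $\Vert S'\Vert\le2\Vert T\Vert$.
\end{itemize}
When they hold, $S'$ can be chosen so that its $i$-th coordinate functional has norm at most $2\Vert\mu_i\Vert$, for every $i\in I$.
\end{teo}
\begin{proof}
Clearly (c) implies (a). We first prove that (a) implies (b). Let $\nu_i\in M(K)$ be the coordinate functionals of $S$, so that $\phi_*(\nu_i)=\mu_i$, and put $\rho_i=\phi_*(\vert\nu_i\vert)$. For $s\in Q$, Urysohn's Lemma gives a continuous $f_s:K\to[0,1]$ with value $1$ on $[\min K,\alpha_s]$ and value $0$ on $[\beta_s,\max K]$. Given $t\in L$, we compare $f_s$ with the characteristic functions of $[\min K,\beta_t]$ and $\left[\min K,\alpha_t\right[$ and obtain:
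\begin{equation}\label{eq:compare}
\begin{aligned}
\big\vert\nu_i(f_s)-\mu_i\big([\min L,t]\big)\big\vert&\le\rho_i\big(\left]t,s\right]\big),&&\text{if $s>t$},\\
\big\vert\nu_i(f_s)-\mu_i\big(\left[\min L,t\right[\big)\big\vert&\le\rho_i\big(\left[s,t\right[\big),&&\text{if $s<t$}.
\end{aligned}
\end{equation}
For integers $k\ge1$ and $n\ge0$, define
\[A_{k,n}=\big\{s\in Q:\text{$\vert\nu_i(f_s)\vert>\tfrac1k$ for exactly $n$ indices $i\in I$}\big\}.\]
Let $t\in B$ and choose $k$ such that $m_i(t)>\frac1k$ for infinitely many $i$. Since $S(f_t)\in c_0(I)$, we have $t\in A_{k,n}$ for some $n$. Select $n+1$ indices $i$ with $m_i(t)>\frac1k$. By regularity, $t$ has a convex neighborhood $W$ such that $\rho_i\big(W\setminus\{t\}\big)<m_i(t)-\frac1k$ for each selected index. If $s\in Q\cap W$ and $s\ne t$, then \eqref{eq:compare} gives $\vert\nu_i(f_s)\vert>\frac1k$ for all these $n+1$ indices, so $s\notin A_{k,n}$. Hence $t$ is an isolated point of $A_{k,n}$, and (b) follows from Lemma~\ref{thm:isolated}.

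\smallskip

We now prove that (b) implies (c). Deleting from $K$ all the open intervals $\left]\alpha_t,\beta_t\right[$ leaves a compact line $K_0$ that $\phi$ still maps onto $L$, with the same sets $Q$ and $B$. An extension of $T$ to $C(K_0)$ can be composed with the restriction map $C(K)\to C(K_0)$, and this does not increase the norm of any coordinate. So we may assume that $\phi^{-1}(t)=\{\alpha_t,\beta_t\}$ for all $t\in L$.

For $t\in Q$, the characteristic function $e_t$ of $[\min K,\alpha_t]$ is then continuous. The measure $d_t=\delta_{\alpha_t}-\delta_{\beta_t}$ satisfies $d_t(e_t)=1$ and $d_t(e_s)=0$ for $s\ne t$. Since $\phi$ is a quotient map, the image $Y$ of $\phi^*$ consists of the $f\in C(K)$ that are constant on every fiber. The span of $Y\cup\{e_t:t\in Q\}$ thus consists of the $f\in C(K)$ that are constant on all but finitely many fibers. This is a unital subalgebra that separates points, so it is dense in $C(K)$ by the Stone--Weierstrass Theorem.

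Next we lift each $\mu_i$ to $K$ without increasing its norm. Define $\sigma_i:L\to K$ by $\sigma_i(t)=\alpha_t$ if $m_i(t)=\big\vert\mu_i\big([\min L,t]\big)\big\vert$ and $\sigma_i(t)=\beta_t$ otherwise. For $t\in Q$, the function $e_t\circ\sigma_i$ is the characteristic function of $[\min L,t]$ in the first case and of $\left[\min L,t\right[$ in the second. Also, $\phi^*(f)\circ\sigma_i=f$ for $f\in C(L)$. By density, $f\circ\sigma_i$ is a Borel function for every $f\in C(K)$. The formula $\lambda_i(f)=\int_Lf\circ\sigma_i\,\dd\mu_i$ therefore defines $\lambda_i\in M(K)$, and
\begin{equation}\label{eq:lift}
\Vert\lambda_i\Vert\le\Vert\mu_i\Vert,\qquad\phi_*(\lambda_i)=\mu_i,\qquad\vert\lambda_i(e_t)\vert=m_i(t)\quad\text{for $t\in Q$}.
\end{equation}

It remains to correct $\lambda_i$ at the points of $B$. Let $(V_t)_{t\in B}$ witness (b); after shrinking, each $V_t$ is open and convex. By Urysohn's Lemma in $L$, there is $u_t\in Y$ with $0\le u_t\le1$ that equals $1$ on $\phi^{-1}(t)$ and vanishes outside $\phi^{-1}[V_t]$. Put
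\[g_t=\min\{e_t,1-u_t\},\qquad h_t=\max\{e_t,u_t\}.\]
Then $0\le g_t\le e_t\le h_t\le1$. Both $g_t$ and $h_t$ are constant on every fiber, including $\phi^{-1}(t)$, so they belong to $Y$. To check \eqref{eq:between}, let $s<t$ in $B$ and note that $e_s\le e_t$. If $t\notin V_s$, then $V_s$ lies to the left of $t$, so $u_s\le e_t$ and $h_s\le e_t$. If $s\notin V_t$, then $V_t$ lies to the right of $s$, so $e_s\le1-u_t$ and $e_s\le g_t$. By Lemma~\ref{thm:inequality}, the numbers
\[c_{i,t}=\sgn\big(\lambda_i(e_t)\big)\,\big(\vert\lambda_i(e_t)\vert-\vert\lambda_i(g_t)\vert-\vert\lambda_i(h_t)\vert\big)^+\]
satisfy $\sum_{t\in B}\vert c_{i,t}\vert\le\frac12\Vert\mu_i\Vert$. As $\Vert d_t\Vert=2$, the measure
\begin{equation}\label{eq:formula}
\nu'_i=\lambda_i-\sum_{t\in B}c_{i,t}\,d_t
\end{equation}
has norm at most $2\Vert\mu_i\Vert$.

Let $S':C(K)\to\ell_\infty(I)$ be the operator with coordinates $\nu'_i$. We have $\Vert S'\Vert\le2\Vert T\Vert$, and $S'\circ\phi^*=T$ because each $d_t$ vanishes on $Y$. For $t\in Q\setminus B$, we have $\vert\nu'_i(e_t)\vert=m_i(t)$, so $S'(e_t)\in c_0(I)$ by the definition of $B$. For $t\in B$,
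\[\vert\nu'_i(e_t)\vert=\vert\lambda_i(e_t)-c_{i,t}\vert\le\vert\lambda_i(g_t)\vert+\vert\lambda_i(h_t)\vert.\]
Since $g_t,h_t\in Y$, the families $\big(\lambda_i(g_t)\big)_{i\in I}$ and $\big(\lambda_i(h_t)\big)_{i\in I}$ are values of $T$ by \eqref{eq:lift}, so again $S'(e_t)\in c_0(I)$. Thus $S'$ maps a dense subspace of $C(K)$, and hence all of $C(K)$, into $c_0(I)$.
\end{proof}

A single split point already shows that the constant $2$ cannot be lowered.

\begin{example}
Let $K=[-1,0]\cup[1,2]$ and $L=[-1,1]$, with $\phi(x)=x$ for $x\le0$ and $\phi(x)=x-1$ for $x\ge1$. The measures $\mu_n=\delta_{-1/n}-\delta_{1/n}$, $n\ge1$, define an operator $T:C(L)\to c_0$ of norm $2$. The image of $\phi^*$ is the kernel of $\delta_0-\delta_1$, so the coordinates of an extension have the form
\[\nu_n=\delta_{-1/n}-\delta_{1+1/n}-c_n(\delta_0-\delta_1).\]
The choice $c_n=1$ gives an extension. For any extension, evaluation at the characteristic function of $[-1,0]$ shows that $c_n\to1$, whence $\Vert\nu_n\Vert\to4$.
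\end{example}

\section{A question on countably separating families}\label{sec:question}

We recall two notions from \cite{RT}. A family $(F_i)_{i\in I}$ of real functions is {\em of type $c_0\ell_1$ over\/} a set $P$ if there is a decomposition $F_i(t)=a_{i,t}+b_{i,t}$, for $i\in I$ and $t\in P$, in which $(a_{i,t})_{i\in I}\in c_0(I)$ for each $t$ and $\sup_{i\in I}\sum_{t\in P}\vert b_{i,t}\vert$ is finite. A {\em countably separating family\/} for a topological space $D$ assigns to each $t\in D$ a neighborhood $V_t$ so that no uncountable $M\subset D$ satisfies $s\in V_t$ for all $s,t\in M$.

Let $L$ be a compact line, let $P\subset L$, and let $F_i(t)=\mu_i\big([\min L,t]\big)$, where the $\mu_i$ are the coordinates of a bounded operator $C(L)\to c_0(I)$. According to \cite[Corollary~4.10]{RT}, the family $(F_i)_{i\in I}$ is of type $c_0\ell_1$ over $P$ provided that the subspace
\begin{equation}\label{eq:D}
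D=\big\{t\in P:\big(F_i(t)\big)_{i\in I}\notin c_0(I)\big\}
\end{equation}
of $L$ has a countably separating family. The converse is left open there. Since each $F_i$ is right-continuous by the regularity of $\mu_i$, the next proposition shows that it holds.

\begin{prop}
Let $(F_i)_{i\in I}$ be a family of right-continuous real functions on a compact line $L$. If it is of type $c_0\ell_1$ over $P\subset L$, then the space $D$ defined by \eqref{eq:D} has a countably separating family.
\end{prop}
\begin{proof}
Fix a decomposition $F_i(t)=a_{i,t}+b_{i,t}$ as above. For $t\in D$, choose a positive integer $k(t)$ such that $\vert F_i(t)\vert>1/k(t)$ for infinitely many $i$, and let $n(t)$ be the finite number of indices $i$ with $\vert a_{i,t}\vert>1/k(t)$. Take a set $I_t$ of $n(t)+1$ indices and $\varepsilon>0$ such that $\vert F_i(t)\vert>1/k(t)+2\varepsilon$ for $i\in I_t$. For each $i$, only finitely many $s\in P$ satisfy $\vert b_{i,s}\vert\ge\varepsilon$. Together with right-continuity, this gives a neighborhood $V_t$ of $t$ in $D$ such that
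\[\vert b_{i,s}\vert<\varepsilon\quad\text{and}\quad\vert F_i(s)-F_i(t)\vert<\varepsilon,\qquad\text{for $i\in I_t$ and $s\in V_t$ with $s>t$}.\]
For such $s$ we get $\vert a_{i,s}\vert>1/k(t)$ for all $i\in I_t$, so the pairs $\big(k(s),n(s)\big)$ and $\big(k(t),n(t)\big)$ are different. Consequently, if $M\subset D$ and $s\in V_t$ for all $s,t\in M$, then $t\mapsto\big(k(t),n(t)\big)$ is injective on $M$, and $M$ is countable.
\end{proof}

\end{document}
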